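\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*),itemsep=1pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\B{\mathcal{B}}
\def\WF{\mathrm{WF}}
\def\ms{\mathrm{ms}}
\def\supp{\mathrm{supp}\,}
\def\Ree{\mathrm{Re}\,}
\def\balpha{{\boldsymbol{\alpha}}}
\def\Gam{\mathsf{\Gamma}}

\title{A short proof of the consistency of analytic regularisation
and minimal subtraction on curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
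\maketitle

\begin{abstract}
We give a short proof that the renormalisation scheme of G\'er\'e, Hack and
Pinamonti defines time--ordered products to all orders on smooth globally
hyperbolic spacetimes, with the properties stated by these authors. The analytic
part is an integration by parts along a single vector field, an infinitesimal
Wick rotation, in a Schwinger representation of the Feynman amplitudes. It
yields the meromorphic continuation and the wave front set together. The forest
formula then becomes a linear functional of finitely many Taylor coefficients,
and the locality of its counterterms is an algebraic identity. Perturbative
agreement is proved in the sense spelled out in the original work. We show that
its stronger form, due to Hollands and Wald, does not hold in this scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

Time--ordered products of local fields are built from products of Feynman
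propagators, which have to be renormalised where vertices coincide. On curved
spacetimes this was achieved by Brunetti and Fredenhagen \cite{BF} and, in
locally covariant form, by Hollands and Wald \cite{HW02,HW05}, using the
induction of Epstein and Glaser \cite{EG}. G\'er\'e, Hack and Pinamonti
\cite{GHP} proposed a closed prescription instead. In the Hadamard form of the
Feynman propagator they replace
\[
\frac1{\sigma_F}\ \longrightarrow\ \frac{1}{M^{2\alpha}\sigma_F^{1+\alpha}}\,,
\qquad
\log (M^2\sigma_F)\ \longrightarrow\ \frac{1-(M^2\sigma_F)^{-\alpha}}{\alpha}\,,
\]
with one parameter $\alpha$ for each pair of vertices, and they remove the poles
by the forest formula of D\"utsch, Fredenhagen, Keller and Rejzner \cite{DFKR}.
Their main result is that this prescription is well defined to all orders, has
local counterterms, and produces time--ordered products with the eight
properties of \cite[Proposition 3.14]{GHP}.

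The argument in \cite{GHP} extends the amplitudes to one diagonal after another.
It uses microlocal scaling degrees, generalised Euler operators, an expansion
into homogeneous distributions, and extension theorems for the terms and the
remainder. These tools must be applied anew to amplitudes from which poles have
already been subtracted. Dang \cite{Dang} obtains meromorphy for a similar
regularisation from Hironaka's resolution of singularities, on analytic and
geodesically convex spacetimes. On Riemannian manifolds, Dang and Zhang
\cite{DZ} obtain it for a spectral regularisation by blowing up products of heat
kernels.

Our proof needs neither extension theorems nor a resolution theorem. It rests on
two observations. First, near any point the vector field
$-x^0\partial_0+\sum_{j=1}^3x^j\partial_j$, acting on both arguments of
$\sigma(x,y)$, turns $\sigma$ into a function bounded below by
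$\frac12|x-y|^2$. This remains true if a small constant vector is added.
Integration by parts along this field controls all diagonals and light cones at
once, and the freedom in the constant vector gives the wave front set. Second,
the forest formula is multiplicative on functions of disjoint groups of
parameters, for purely algebraic reasons. Hence no estimate for subtracted
amplitudes is ever needed.

Several ingredients are classical. The sectors in parameter space go back to
Hepp \cite{Hepp} and Speer \cite{Speer}. Coordinates adapted to a spanning tree
are used in the same way in \cite{DZ}, which is the work closest to our
Section~\ref{sec:local}. Controlling Lorentzian integrals by an associated
positive quadratic form is the idea behind Zimmermann's $\epsilon$--prescription
\cite{Zim}. Viewing renormalisation as a multiplicative functional on
meromorphic germs is due to Speer \cite{Speer}, and the recursion for the
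counterterms is that of \cite{DFKR}. Unitarity is derived from Veltman's largest
time equation \cite{Veltman}. From the literature we assume only the Hadamard
form and the standard calculus of wave front sets.

One of the eight properties needs a comment. In \cite{GHP}, perturbative
agreement for the mass term is spelled out as the statement that renormalisation
commutes with expanding the propagator in a mass perturbation. This is what we
prove. The condition of \cite{HW05} asks for more, namely agreement with the
insertion of an extra vertex, and \cite{GHP} is quoted in this stronger sense in
\cite{DHP}. That reading cannot be proved, because it fails for the sunset graph
in Minkowski spacetime.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} defines the
scheme and contains the whole proof, ending with Theorem~\ref{th:main}. We
conclude in Section~\ref{sec:summary}. The counterexample just mentioned, which
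the proof does not use, is computed in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $(\M,g)$ be a smooth four--dimensional globally hyperbolic spacetime of
signature $(-,+,+,+)$, with a fixed time function, and let $-\Box+\mu$ be a
Klein--Gordon operator with $\mu$ smooth and real. Half the squared geodesic
distance, $\sigma$, is defined on a neighbourhood $\N$ of the diagonal of $\M^2$.
A covector is called future--directed if its metric dual is. Let $\Lambda_+$ be
the set of $(x,k;y,-k')$ such that $k$ and $k'$ are nonzero, future--directed,
cotangent and coparallel along a null geodesic, possibly constant, from $x$ to
$y$.

As in \cite{GHP}, we are given a {\bf Hadamard distribution} $H_+$ and its
{\bf Feynman propagator} $H_F$. Thus $\WF(H_+)\subset\Lambda_+$, $H_F$ is
symmetric,
\begin{equation}\label{eq:H}
\overline{H_+(x,y)}=H_+(y,x)\,,\qquad
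H_F(x,y)=H_+(x,y)\quad\text{for }x\notin J^-(y)\,,
\end{equation}
and on $\N$ we have, for $\sharp\in\{+,F\}$,
\begin{equation}\label{eq:hadamard}
H_\sharp=\frac1{8\pi^2}\Big(\frac u{\sigma_\sharp}
+v\log(M^2\sigma_\sharp)\Big)+w\,.
\end{equation}
Here $\sigma_F=\sigma+i0$, $\sigma_+$ carries the Wightman prescription, and
$M>0$ is fixed. The functions $u,v,w$ are smooth, real and symmetric, and $u^2$
is the van Vleck--Morette determinant. Off the diagonal, $\WF(H_F)$ lies in the
set $\Lambda_F$ which equals $\Lambda_+$ over $x\notin J^-(y)$ and its transpose
over $y\notin J^-(x)$.

The derivatives of a {\bf local functional} $F$ are finite sums
\begin{equation}\label{eq:local}
F^{(k)}(\phi)(\psi_1,\dots,\psi_k)=\sum\int_\M f\,(D_1\psi_1)\cdots(D_k\psi_k)\,,
\end{equation}
where the $D_j$ are real differential operators and the test functions $f$ depend
on $\phi$ and are supported in $\supp F$. We write
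\[
F\star G=\sum_k\frac{\hbar^k}{k!}\big\langle F^{(k)},H_+^{\otimes k}G^{(k)}\big\rangle\,,
\qquad
\beta_W=\exp\frac\hbar2\Big\langle W,\frac{\delta^2}{\delta\phi^2}\Big\rangle\,.
\]
For smooth symmetric $W$, the map $\beta_W$ identifies the algebras built with
$H_+$ and $H_++W$. All series in $\hbar$ are formal.

\subsection{Holomorphic families and their products}

A family of distributions is {\bf holomorphic} if its value on each test function
is. In the {\bf wave front set of a family} we require the rapid decay of
localised Fourier transforms to be locally uniform in the parameters. By Cauchy's
formula, this set contains the wave front sets of all Taylor coefficients. We use
two standard facts.

\emph{Products.} Suppose that at some point no sum of covectors, one from each
set $\WF(t_a)\cup\{0\}$ and not all zero, vanishes. Then $\prod_at_a$ is defined
near that point, and its wave front set consists of such sums
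\cite[Theorem 8.2.10]{Hor}. This product is multilinear, commutative and
associative, obeys the product rule, and is the pointwise product on continuous
functions. It is hypocontinuous on the spaces $\mathcal D'_\Lambda$ of
distributions with wave front set in a closed cone $\Lambda$ \cite{BDH}, so it
preserves holomorphic or smooth dependence on parameters.

\emph{Complex powers.} The family $(\xi+i0)^{-s}$ on $\mathbb R$ is entire, and
its wave front set contains only positive covectors at $0$. With $\eta$ the
Minkowski metric, the boundary value of $(\frac12\eta(\zeta,\zeta))^{-s}$ on
$\mathbb R^4$ from past--directed timelike $\mathrm{Im}\,\zeta$ is entire, and its
wave front set contains only future--directed causal covectors
\cite[Theorems 3.1.15, 8.1.6]{Hor}. We pull these families back by the
submersions $\sigma$ (off the diagonal) and $(x,y)\mapsto-\exp_x^{-1}y$
\cite[Theorem 8.2.4]{Hor}. It follows that $\sigma_F^{-s}$ is entire off the
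diagonal, with wave front set in $\Lambda_F$. Likewise $\sigma_+^{-s}$ is entire
on all of $\N$, and on the diagonal its wave front set consists of pairs
$(k,-k)$ with $k$ future--directed causal.

A distribution in the variables $x_i$, $i\in B$, is called {\bf balanced} at a
point $(p,\dots,p)$ if all covectors in its wave front set at that point satisfy
$\sum_{i\in B}k_i=0$. The next lemma covers all products that we shall meet.

\begin{lem}\label{le:product}
Let $\bar x\in\M^n$ be constant on each block of an ordered partition
$B_1,\dots,B_r$ of $\{1,\dots,n\}$. For each $a$, let $t_a$ be a family in the
variables of $B_a$ which is balanced at $\bar x$. Let finitely many families
$K_e(x_i,x_j)$ be given, with $i\in B_a$, $j\in B_b$ and $a<b$, such that every
$(k_i,k_j)\in\WF(K_e)$ at $\bar x$ has $k_i$ nonzero, causal and
future--directed. Then the product of all $t_a$ and $K_e$ is defined near
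$\bar x$.
\end{lem}

\begin{proof}
Consider a vanishing sum of covectors. Suppose some $K_e$ contributes a nonzero
covector, and let $B_a$ be the first block met by such a factor. Adding up the
components in $B_a$ gives a nonempty sum of nonzero future--directed causal
covectors, which cannot vanish. So no $K_e$ contributes. Neither do the $t_a$,
since they depend on disjoint sets of variables.
\end{proof}

\section{Analytic regularisation and minimal subtraction}\label{sec:main}

\subsection{The scheme}

On $\N$, and for $\sharp\in\{+,F\}$, we set
\begin{equation}\label{eq:reg}
H_\sharp^{(\alpha)}=\frac1{8\pi^2}\left(
\frac{u}{M^{2\alpha}\sigma_\sharp^{1+\alpha}}
+v\,\frac{1-(M^2\sigma_\sharp)^{-\alpha}}\alpha\right)+w\,.
\end{equation}
To define $H_F^{(\alpha)}$ globally we replace it by
$\chi H_F^{(\alpha)}+(1-\chi)H_F$, where $\chi$ is smooth, symmetric, supported
in $\N$ and equal to $1$ near the diagonal. The result will not depend on $\chi$.
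Only the following features of this family matter.

\begin{defi}
A {\bf line} is an entire family $K^{(\alpha)}$ of distributions off the diagonal
of $\M^2$, with wave front set in $\Lambda_F$, which near the diagonal and for
$\Ree\alpha\ll0$ is a finite sum
\begin{equation}\label{eq:line}
K^{(\alpha)}=b+\sum_{m\in\mathbb Z}b_m\int_1^\infty a^{\alpha+m-1}e^{ia\sigma}\,da\,.
\end{equation}
The coefficients $b$ and $b_m$ are smooth in $(x,y)$, also on the diagonal, and
entire in $\alpha$.
\end{defi}

For any $N$, the right hand side of \eqref{eq:line} is of class $C^N$ once
$\Ree\alpha$ is sufficiently negative. Derivatives and smooth multiples of lines
are again lines.

\begin{lem}
$H_F^{(\alpha)}$ is a line, and $H_F^{(0)}=H_F$ off the diagonal.
\end{lem}

\begin{proof}
Only \eqref{eq:line} remains to be checked. Let
$\gamma(s)=e^{-i\pi s/2}/\Gam(s)$, where $\Gam$ is Euler's function. For
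$\mathrm{Im}\,\sigma>0$ and $\Ree s>0$ we have
$\sigma^{-s}=\gamma(s)\int_0^\infty a^{s-1}e^{ia\sigma}da$. We split the integral
at $1$, continue to $\Ree s<0$, and then let $\sigma$ become real. This gives
\begin{equation}\label{eq:schwinger}
\sigma_F^{-s}=\gamma(s)\int_1^\infty a^{s-1}e^{ia\sigma}da+r(s,\sigma)\,,\qquad
r(s,\sigma)=\gamma(s)\sum_{j\ge0}\frac{(i\sigma)^j}{j!\,(s+j)}\,,
\end{equation}
with $r$ entire in both variables. Since $\gamma(0)=0$ and $r(0,\sigma)=1$, the
division by $\alpha$ in \eqref{eq:reg} creates no pole.
\end{proof}

Let $\Gamma$ be a graph with vertex set $\bar n=\{1,\dots,n\}$ and a finite set
$E$ of edges. Multiple edges are allowed and tadpoles are not. An edge $e$
between $i$ and $j$ carries a line $K_e$ and the parameter
$\alpha_e:=\alpha_{ij}$. The {\bf regularised amplitude} is, so far formally,
\begin{equation}\label{eq:tau}
\tau_\Gamma^{(\balpha)}=\prod_{e\in E}K_e^{(\alpha_e)}(x_i,x_j)\,,\qquad
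\balpha=(\alpha_{ij})_{i<j}\,.
\end{equation}
We write $\tau_I$ for the amplitude of the subgraph induced on $I\subset\bar n$.

For $I\subset\bar n$ with $|I|\ge2$, the operator $R_I$ sets all parameters
belonging to pairs or subsets of $I$ equal to one variable $\alpha_I$. It then
takes minus the principal part at $\alpha_I=0$, the other parameters being
generic. A {\bf forest} $\mathsf F$ is a possibly empty collection of such sets,
any two of which are nested or disjoint. We put
$R_{\mathsf F}=\prod_{I\in\mathsf F}R_I$, where $R_I$ acts before $R_J$ if
$I\subset J$. The {\bf forest formula} is
\begin{equation}\label{eq:forest}
(\tau_\Gamma)_\ms=\E\,\tau_\Gamma^{(\balpha)}\,,\qquad
\E f:=\lim_{z\to0}\ \sum_{\mathsf F}R_{\mathsf F}f\,
\Big|_{\text{all parameters}\,=\,z}\,.
\end{equation}
The terms with largest set $J$ make up the {\bf counterterm} operator
$C_J=\sum_{\max\mathsf F=J}R_{\mathsf F}$. Finally, the {\bf time--ordered
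product} of local functionals is
\begin{equation}\label{eq:T}
\T_n(F_1,\dots,F_n)=\sum_\Gamma\frac{\hbar^{|E|}}{\prod_{i<j}l_{ij}!}
\sum\big\langle(\tau_\Gamma)_\ms,\,f_1\otimes\dots\otimes f_n\big\rangle\,.
\end{equation}
Here $l_{ij}$ is the number of edges between $i$ and $j$. The inner sum runs over
the terms of \eqref{eq:local} for each $F_i^{(k)}$, with $k$ the valence of $i$.
Each line is $H_F^{(\alpha)}$ with the corresponding operators $D$ applied at its
two ends. As in \cite{GHP}, $\T_1$ is the identity.

The proof has four parts.
\begin{enumerate}[label=\arabic*.]
\item In Section~\ref{sec:local} we continue \eqref{eq:tau} from
$\Ree\balpha\ll0$, near the total diagonal. This is the only place where an
estimate for amplitudes is needed.
\item In Section~\ref{sec:global} we patch these continuations together on $\M^n$.
\item In Section~\ref{sec:forest} we study $\E$ on scalar meromorphic functions
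and apply the outcome to the amplitudes.
\item In Section~\ref{sec:properties} we read off the properties of $\T_n$.
\end{enumerate}

\subsection{Meromorphic continuation near the total diagonal}\label{sec:local}

For $S\subset E$ we put $\alpha_S=\sum_{e\in S}\alpha_e$. We also put
$\Pi_\Gamma=\prod_S\sin(2\pi\alpha_S)$, where $S$ runs over the nonempty connected
sets of edges.

\begin{propo}\label{pr:local}
Let $p\in\M$. Near $(p,\dots,p)$, the continuous function \eqref{eq:tau}, defined
for $\Ree\balpha\ll0$, continues to a meromorphic family of distributions. The
family $\Pi_\Gamma\tau_\Gamma^{(\balpha)}$ is entire, and it is balanced at
$(p,\dots,p)$.
\end{propo}

\begin{proof}
We insert \eqref{eq:line}, multiply out, and drop the smooth entire coefficients.
After passing to a subgraph, it remains to continue
\begin{equation}\label{eq:I}
\int_{[1,\infty)^E}\prod_ea_e^{s_e-1}\,da_e\int e^{i\Psi}f(x)\,dx\,,\qquad
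\Psi=\sum_ea_e\sigma(x_i,x_j)-\sum_ik_i\cdot x_i\,,
\end{equation}
where $s_e\in\alpha_e+\mathbb Z$ and $f$ is a test function. We use coordinates
with $p=0$ and $g(0)=\eta$, and $|\cdot|$ is the Euclidean norm. The case $k=0$
will give the continuation, and large $k$ will give the wave front set.

\smallskip
\emph{Step 1: the vector field.} By Taylor's formula
$\sigma(x,y)=Q(x,y)[x-y]$, where $Q$ is a smooth quadratic form with
$Q(0,0)=\eta/2$. Regarding $\eta$ as the matrix $\mathrm{diag}(-1,1,1,1)$, we set
for $\nu\in\mathbb R^4$
\[
Y=\sum_{i=1}^n(\nu+\eta x_i)\cdot\partial_{x_i}\,.
\]
For an edge between $i$ and $j$ let $x_e=x_i-x_j$. Then $Yx_e=\eta x_e$, so
\[
Y\sigma(x_i,x_j)=(YQ+\eta Q+Q\eta)[x_e]\,.
\]
At $x=0$ and $\nu=0$ the matrix in brackets is the identity. Hence there are a
ball $U$ around $0$ and a $\delta>0$ such that
$Y\sigma(x_i,x_j)\ge\frac12|x_e|^2$ on $U^n$ whenever $|\nu|\le\delta$. We
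consider two cases.
\begin{enumerate}[label=(\roman*)]
\item $k=0$, $\nu=0$ and $\supp f\subset U^n$.
\item $k$ lies in a small conic neighbourhood of some $\bar k$ with
$\sum_i\bar k_i\ne0$, the support of $f$ is close to $0$, and $\nu$ has length
$\delta$ and points opposite to $\sum_i\bar k_i$.
\end{enumerate}
In both cases there is a $c>0$ such that, on $\supp f$,
\begin{equation}\label{eq:positive}
Y\Psi\ \ge\ \tfrac12\sum_ea_e|x_e|^2+c\,|k|\,.
\end{equation}

\emph{Step 2: sectors.} Put $\rho_e=a_e^{-1/2}$. Outside a null set the $\rho_e$
are distinct. Let $S_e$ be the connected component containing $e$ of
$\{e':\rho_{e'}\le\rho_e\}$. These sets are distinct, and any two are nested or
have no common vertex. Let $S_{e^+}$ be the smallest of them that strictly
contains $S_e$, and put $\rho_{e^+}=1$ if there is none.

The $\rho$ which produce a given family $(S_e)$ form a \emph{sector}, and it is
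described by the inequalities $\rho_e<\rho_{e^+}$. Indeed, every other edge of
$S_e$ is carried to $e$ by iterating $+$, and every edge outside $S_e$ that
touches $S_e$ is one of $e^+,e^{++},\dots$. There are finitely many sectors, and
we fix one. The variables $t_e=\rho_e/\rho_{e^+}$ map it onto the unit cube, and
\[
\rho_{e'}=\prod_{e:\,e'\in S_e}t_e\,.
\]

Let $T$ be the set of edges $e$ whose ends are not joined by a path in
$S_e\setminus\{e\}$. By induction on $|S_e|$, the set $T\cap S_e$ is a spanning
tree of $S_e$. As coordinates on $U^n$ we take the positions $q$ of one vertex in
each component of the graph, together with $y_e=x_e/\rho_e$ for $e\in T$. For
every $e\in E$, the vector $x_e$ is a signed sum of the $\rho_{e'}y_{e'}$ along a
path in $T\cap S_e$. For these edges $\rho_{e'}/\rho_e$ is a monomial in $t$.
Therefore
\begin{equation}\label{eq:poly}
x\ \text{ and all }\ x_e/\rho_e\ \text{ are polynomial in $t$, and are linear in
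$(q,y)$ and in $y$ respectively.}
\end{equation}
Since $dx=\prod_{e\in T}\rho_e^4\,dq\,dy$, the sector contributes to \eqref{eq:I}
the amount
\begin{equation}\label{eq:mellin}
2^{|E|}\int_{(0,1)^E}\prod_et_e^{\kappa_e-1}J(t)\,dt\,,\qquad
J(t)=\int e^{i\Psi}f(x)\,dq\,dy\,,\qquad
\kappa_e=4|T\cap S_e|-2\sum_{e'\in S_e}s_{e'}\,.
\end{equation}

\emph{Step 3: $J$ is smooth on the closed cube.} We say that a function has
\emph{weight} $d$ if it is a finite sum of terms $P(t,y,k)\varphi(x)$, with
$\varphi$ smooth and $P$ a monomial satisfying $\deg_y+2\deg_k\le d$. On
$\supp f$ such a function is $O(\Omega^{d/2})$ uniformly in $t$, where
$\Omega=1+|y|^2+|k|$. By \eqref{eq:poly}, the phase
\[
\Psi=\sum_eQ(x_i,x_j)[x_e/\rho_e]-k\cdot x
\]
has weight $2$, and each $\partial_{t_e}$ raises weights by at most one. Thus
$\partial_t^\beta(e^{i\Psi}f)=e^{i\Psi}f_\beta$, where $f_\beta$ has weight
$3|\beta|$ and vanishes for $x\notin\supp f$.

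The field $Y$ preserves weights, because $Yy_e=\eta y_e$, and it has constant
divergence. By \eqref{eq:positive}, $1+Y\Psi\ge c'\Omega$ with $c'>0$. The operator
\[
L=(1+Y\Psi)^{-1}(1-iY)
\]
fixes $e^{i\Psi}$. For $t$ in the open cube the integrand has compact support, so
we may integrate by parts $N$ times with $L$. This replaces $f_\beta$ by a sum of
terms $G/(1+Y\Psi)^{N+j}$, with $G$ of weight $3|\beta|+2j$. Each such term is
$O(\Omega^{3|\beta|/2-N})$. The variable $q$ stays in a compact set, and $N$ is
arbitrary. Integrating over $y$, we obtain for all $\beta$ and $m$
\begin{equation}\label{eq:bound}
\sup_t|\partial_t^\beta J(t)|\le C\,\|f\|_{C^{m'}}\,(1+|k|)^{-m}
\end{equation}
with suitable $C$ and $m'$.

\smallskip
\emph{Step 4: continuation.} In each variable of \eqref{eq:mellin} we iterate
\[
\int_0^1t^{\kappa-1}J(t)\,dt=\frac{J(1)}\kappa-\frac1\kappa\int_0^1t^\kappa J'(t)\,dt\,.
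\]
This continues \eqref{eq:mellin} meromorphically, with denominators
$\prod_e\kappa_e(\kappa_e+1)\cdots(\kappa_e+N)$. After multiplication by
$\prod_e\sin\pi\kappa_e=\pm\prod_e\sin2\pi\alpha_{S_e}$ the result is entire. It
is bounded, locally uniformly in $\balpha$, by finitely many of the quantities
\eqref{eq:bound}. The multiplier divides $\Pi_\Gamma$, because the $S_e$ are
distinct and connected. Case (i) now gives an entire family of distributions, and
case (ii) excludes $\bar k$ from its wave front set.
\end{proof}

\begin{rem}
For a single edge, \eqref{eq:mellin} converges if $\Ree s<2$. Replacing $\sigma$
by $\sigma+i\epsilon$ inserts a factor $e^{-\epsilon a}$ in the parameter
integral. By dominated convergence, our continuation of $H_F^{(\alpha)}$ is
therefore the limit $\epsilon\to0^+$ used in \cite{GHP}. It is regular at
$\alpha=0$, with value $H_F$ on all of $\M^2$.
\end{rem}

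\subsection{The regularised amplitudes on the whole spacetime}\label{sec:global}

The {\bf clusters} of a point $\bar x\in\M^n$ are the classes $I_1,\dots,I_r$ of
indices with equal $\bar x_i$. An edge is {\bf external} if it joins two different
clusters. Let $\mathcal C$ consist, over each $\bar x$, of the nonzero sums of a
covector with total zero on every cluster and of elements of $\Lambda_F$ attached
to external edges. The inclusion $\WF\subset\mathcal C$ implies the
{\bf microlocal spectrum condition} of \cite{BF,HW02}. Indeed, in that condition
coinciding vertices may exchange null covectors of either time orientation, and
these span the cotangent space.

\begin{propo}\label{pr:global}
There are unique meromorphic families $\tau_\Gamma^{(\balpha)}$ on $\M^n$ which
are given by Proposition~\ref{pr:local} near the total diagonal, and which near
every $\bar x$ satisfy
\begin{equation}\label{eq:fact}
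\tau_\Gamma^{(\balpha)}=\prod_{a=1}^r\tau_{I_a}^{(\balpha)}
\prod_{e\ \mathrm{external}}K_e^{(\alpha_e)}\,.
\end{equation}
They have the following properties.
\begin{enumerate}
\item $\Pi_\Gamma\tau_\Gamma^{(\balpha)}$ is entire, with wave front set in
$\mathcal C$.
\item $\tau_\Gamma^{(\balpha)}$ is linear in each line, smooth factors can be
pulled out of the lines, and derivatives obey the product rule.
\end{enumerate}
\end{propo}

\begin{proof}
Order the clusters by decreasing time. By Proposition~\ref{pr:local} and
Lemma~\ref{le:product}, the right hand side of \eqref{eq:fact} is defined near
$\bar x$. It becomes entire after multiplication by $\Pi_\Gamma$, and its wave
front set at $\bar x$ lies in $\mathcal C$.

To see that these local definitions agree, let $\bar x'$ be close to $\bar x$. Its
clusters refine those of $\bar x$. Each $\tau_{I_a}$ satisfies \eqref{eq:fact}
near $\bar x'$, since for $\Ree\balpha\ll0$ this is an identity between products
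of continuous functions, and both sides are meromorphic. By associativity, the
definitions at $\bar x$ and at $\bar x'$ therefore agree near $\bar x'$.

The rules in b) hold for $C^1$ functions, hence by continuation near the total
diagonal. By \eqref{eq:fact} they hold everywhere.
\end{proof}

Where all points are distinct, \eqref{eq:fact} is the ordinary product
\eqref{eq:tau}, so we have indeed constructed an extension of it. Among all
meromorphic extensions, which may differ by terms supported on diagonals, it is
singled out by continuation from $\Ree\balpha\ll0$.

\subsection{The forest formula and the renormalised amplitudes}\label{sec:forest}

We call a nonzero linear form $\sum c_{ij}\alpha_{ij}$ {\bf connected} if all
$c_{ij}\ge0$ and the pairs with $c_{ij}>0$ form a connected graph. Let $\B_{\bar n}$
be the algebra of germs $h/D$ at $\balpha=0$, where $h$ is holomorphic and $D$ is a
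product of connected forms. Since the coefficients are nonnegative, no denominator
vanishes identically when parameters are equated.

Let $\R_I$ be the sum of $R_{\mathsf F}$ over all forests of subsets of $I$, so that
$\R_I=1$ if $|I|\le1$. For $|I|\ge2$ we have
$\R_I=(1+R_I)\sum_{\mathsf F\not\ni I}R_{\mathsf F}$. Consequently,
\begin{equation}\label{eq:regular}
\R_If\ \text{ is regular at $z=0$ when all parameters of $I$ are set equal to $z$.}
\end{equation}
In particular the limit in \eqref{eq:forest} exists.

\begin{lem}\label{le:forest}
Let $f=h/D\in\B_{\bar n}$.
\begin{enumerate}
\item $R_{\mathsf F}f$ does not depend on the order in which disjoint sets are
treated. In particular, $\E$ is invariant under permutations of the vertices.
\item $\E f=p_D(\partial_\balpha)h(0)$, where $p_D$ is a real polynomial depending
only on $n$ and $D$.
\item Let $I_1,\dots,I_r$ be a partition of $\bar n$. Suppose that
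$f=f_0f_1\cdots f_r$, where $f_a\in\B_{I_a}$ for $a\ge1$, and $f_0$ is holomorphic
and depends only on pairs joining different blocks. Then $C_Jf=0$ whenever $J$ meets
two blocks, and
\[
\E f=f_0(0)\prod_{a=1}^r\E f_a\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
$a)$ We may equate parameters at the outset. So we replace $\alpha_{ij}$ by $z_I$,
where $I$ is the smallest member of $\mathsf F$ containing $i$ and $j$, and we fix
the remaining parameters at generic values. Let $I^+$ be the smallest member
strictly containing $I$. For maximal $I$ we let $z_{I^+}$ stand for $\alpha_I$.

Consider a factor $\ell$ of $D$. If no member of $\mathsf F$ contains all its
vertices, then by connectedness $\ell$ involves a fixed parameter, so $\ell\neq0$
at $z=0$. Otherwise let $I$ be the smallest such member. By connectedness again,
$\ell=c\,z_I+\sum_{J\subsetneq I}c_Jz_J$ with $c>0$. Hence $f$ is holomorphic on the
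region $0<|z_I|<\epsilon|z_{I^+}|$, $I\in\mathsf F$, for small $\epsilon$. Writing
each principal part as a Cauchy integral gives
\[
R_{\mathsf F}f=\oint\cdots\oint f\ \prod_{I\in\mathsf F}
\frac{dz_I}{2\pi i\,(z_I-z_{I^+})}
\]
over a torus in this region. The order of the operators affects only the radii, and
the integral does not depend on them.

$b)$ By the same formula, $\E$ can be applied term by term to the Taylor series of
$h$. Each $R_I$ preserves homogeneity and real coefficients. So only the monomials
of degree $\deg D$ contribute, and they do so with real coefficients.

$c)$ We use induction on $|J|$. Grouping forests by their maximal members gives
\[
C_J=R_J\sum_{\mathcal P}\prod_{B\in\mathcal P}C_B\,,
\]
where $\mathcal P$ runs over the possibly empty collections of disjoint proper
subsets of $J$ with at least two elements. If some $B\in\mathcal P$ meets two
blocks, then by $a)$ we may apply $C_B$ first, and the term vanishes by induction.
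In the other terms each operator acts on a single factor $f_a$. Therefore, if $J$
meets two blocks,
\[
C_Jf=R_J\Big(f_0\prod_a\R_{J\cap I_a}f_a\Big)\,.
\]
By \eqref{eq:regular} the bracket has no pole in $\alpha_J$, so $C_Jf=0$. The same
grouping now gives $\R_{\bar n}f=f_0\prod_a\R_{I_a}f_a$, and we let $z\to0$.
\end{proof}

The lemma also applies to distribution--valued numerators, multiplied as in
Lemma~\ref{le:product}. Indeed, the Taylor series of such a product is the product
of the Taylor series, and the operators act term by term.

\begin{propo}\label{pr:ms}
The forest formula \eqref{eq:forest} defines distributions $(\tau_\Gamma)_\ms$ on
$\M^n$ with the following properties.
\begin{enumerate}
\item $\WF((\tau_\Gamma)_\ms)\subset\mathcal C$, and the rules of
Proposition~\ref{pr:global}\,b) hold for smooth factors independent of $\balpha$.
\item The counterterm $C_J\tau_\Gamma^{(\balpha)}$ is supported where all $x_i$,
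$i\in J$, coincide. Near every $\bar x$,
\begin{equation}\label{eq:factms}
(\tau_\Gamma)_\ms=\prod_a(\tau_{I_a})_\ms\prod_{e\ \mathrm{external}}K_e^{(0)}\,.
\end{equation}
\item If the lines are derivatives of $H_F^{(\alpha)}$, then $(\tau_\Gamma)_\ms$
depends neither on $\chi$ nor on the choice of $v$ and $w$ representing $H_F$ in
\eqref{eq:hadamard}.
\end{enumerate}
\end{propo}

\begin{proof}
Let $D=\prod_S\alpha_S$, the product over connected sets of edges. By
Proposition~\ref{pr:global}, $D\tau_\Gamma^{(\balpha)}$ is holomorphic near $0$. By
Lemma~\ref{le:forest}\,b), $(\tau_\Gamma)_\ms$ is a fixed linear combination of its
Taylor coefficients. This proves $a)$. Part $b)$ is Lemma~\ref{le:forest}\,c) applied
to \eqref{eq:fact}.

$c)$ By \eqref{eq:factms} it suffices to work near the total diagonal, where
$\chi=1$. Let $v+v'$ be another choice of $v$. Then $v'\log\sigma_F$ is smooth, so
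$v'$ vanishes to infinite order on $\{\sigma=0\}$. In normal coordinates $|\sigma|$
is at least the squared distance to this set. Thus all derivatives of $v'$ are
$O(|\sigma|^N)$ for every $N$. The regularised propagator changes by
\[
\frac{v'}{8\pi^2}\left(\frac{1-(M^2\sigma_F)^{-\alpha}}\alpha
-\log(M^2\sigma_F)\right).
\]
This family is therefore smooth and entire. It vanishes at $\alpha=0$, and it
vanishes to infinite order on the diagonal.

By linearity we must show that $t=(\tau_\Gamma)_\ms$ is zero if one line
$W^{(\alpha)}(x_i,x_j)$ has these properties. By \eqref{eq:factms}, $t$ vanishes
where $x_i\neq x_j$. By Lemma~\ref{le:forest}\,b), $t$ is a finite sum of
distributions multiplied by Taylor coefficients $W_m$ of $W^{(\alpha)}$. Let $\theta$
be a test function equal to $1$ near $0$, and put
$\theta_\epsilon=\theta((x_i-x_j)/\epsilon)$. Then $\theta_\epsilon W_m\to0$ in
$C^\infty$, and hence $t=\theta_\epsilon t\to0$.
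\end{proof}

\subsection{Properties of the time--ordered products}\label{sec:properties}

For $A\subset\bar n$ we write $A^c$ for its complement and $\T(F_A)$ for the
time--ordered product of the $F_i$, $i\in A$, with $\T(F_\emptyset)=1$.

\begin{theo}\label{th:main}
For every $n$, formula \eqref{eq:T} defines a multilinear map on local functionals.
It has local counterterms and is determined by $g$, $H_F$ and $M$. Moreover, the
following hold.
\begin{enumerate}
\item \emph{Symmetry and causal factorisation.} $\T_n$ is symmetric, and
$\T(F_{\bar n})=\T(F_A)\star\T(F_{A^c})$ if $\supp F_i\cap J^-(\supp F_j)=\emptyset$
for all $i\in A$ and $j\in A^c$. The same is true if the two groups are supported in
$J^+(\Sigma)$ and $J^-(\Sigma)$ for a Cauchy surface $\Sigma$.
\item \emph{Unitarity.} For real $F_i$ and $n\ge1$,
$\sum_A(-1)^{|A|}\,\overline{\T(F_A)}\star\T(F_{A^c})=0$. Equivalently, the
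$S$--matrix of a real interaction is unitary.
\item \emph{Locality and covariance.} Let $\psi:\M\to\M'$ be an isometric embedding
with causally convex image which preserves the time orientation and $\mu$. Let $H_+'$
be a Hadamard distribution on $\M'$, and put $W=\psi^*H_+'-H_+$. Then
$\T_n'\circ(\psi_*\beta_W)^{\otimes n}=\psi_*\beta_W\circ\T_n$.
\item \emph{Microlocal spectrum condition.} The distributions in \eqref{eq:T} have
wave front set in $\mathcal C$.
\item \emph{Field independence.}
$\frac{\delta}{\delta\phi}\T_n(F_1,\dots,F_n)
=\sum_i\T_n(F_1,\dots,\frac{\delta F_i}{\delta\phi},\dots,F_n)$.
\item \emph{Leibniz rule.} Derivatives can be moved through $\T_n$ by integration by
parts. In particular, $\T_n$ vanishes if one argument is the integral of a total
divergence.
\item \emph{Perturbative agreement for the mass term, in the sense of \cite{GHP}.}
Let $\mu=\mu_0+\lambda\mu_1$. Suppose that $v$, $w$ and, off the diagonal,
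$H_F\in\mathcal D'_{\Lambda_F}$ depend smoothly on $\lambda$. Then so does $\T_n$.
Its Taylor expansion in $\lambda$ is obtained by first expanding $H_F$, $v$ and $w$,
and then renormalising each term.
\item \emph{Invariance.} $\T_n$ commutes with every isometry that leaves $H_F$
invariant.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with $f)$. By the product rule in Proposition~\ref{pr:ms}\,a), integrating
by parts in \eqref{eq:local} does not change the pairing in \eqref{eq:T}. In a chart,
such steps remove all derivatives from $\psi_1$. The coefficients of
$\psi_1\,\partial^{\beta_2}\psi_2\cdots\partial^{\beta_k}\psi_k$ that remain are
uniquely determined by $F^{(k)}$. So \eqref{eq:T} depends only on the functionals,
and $f)$ holds. The other opening assertions, as well as $d)$ and $h)$, follow at
once from Proposition~\ref{pr:ms}.

$e)$ The field enters \eqref{eq:T} only through the test functions $f_i$.

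$a)$ Symmetry follows from Lemma~\ref{le:forest}\,a). By $e)$, the product
$\T(F_A)\star\T(F_{A^c})$ is given by \eqref{eq:T} with $(\tau_\Gamma)_\ms$ replaced
by
\begin{equation}\label{eq:wick}
(\tau_A)_\ms\,(\tau_{A^c})_\ms\prod_eK_e^+\,.
\end{equation}
Here $e$ runs over the edges between $i\in A$ and $j\in A^c$, and $K_e^+$ is the line
with $H_+(x_i,x_j)$ in place of $H_F$. This product exists by \eqref{eq:factms} and
Lemma~\ref{le:product}: we list the clusters in $A$ and then those in $A^c$, each by
decreasing time.

Consider the open set where $x_i\notin J^-(x_j)$ for all $i\in A$ and $j\in A^c$.
There each cluster lies in $A$ or in $A^c$, so \eqref{eq:H} and \eqref{eq:factms} show
that \eqref{eq:wick} equals $(\tau_\Gamma)_\ms$. Under either support condition,
$f_1\otimes\dots\otimes f_n$ vanishes to infinite order at all points outside this
set. A distribution annihilates every test function that vanishes to infinite order
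on its support \cite[Theorem 2.3.3]{Hor}, and the claim follows.

$b)$ As in $a)$, it suffices to show for each graph that
\[
U_\Gamma:=\sum_{A\subset\bar n}(-1)^{|A|}\,\overline{(\tau_A)_\ms}\,
(\tau_{A^c})_\ms\prod_eK_e^+=0\,.
\]
The products exist by Lemma~\ref{le:product}, now with the clusters in $A$ listed by
increasing time. An edge between $i$ and $j$ carries $\overline{H_F}$, $H_F$ or $H_+$,
depending on $A$. By \eqref{eq:H} we have the following.
\begin{quote}
$(*)$ If $x_i\ne x_j$ and $x_i$ is not earlier than $x_j$, this factor does not depend
on whether $i\in A$. It is $H_+(x_i,x_j)$ for $j\notin A$, and $H_+(x_j,x_i)$ for
$j\in A$.
\end{quote}

We first work near a point of the total diagonal. Define $U_\Gamma^{(\balpha)}$ by the
same sum, using $\overline{\tau_A^{(\bar\balpha)}}$, $\tau_{A^c}^{(\balpha)}$ and
$H_+^{(\alpha_e)}$. This family is meromorphic by Lemma~\ref{le:product}, and
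Lemma~\ref{le:forest}\,b), c) give $\E U_\Gamma^{(\balpha)}=U_\Gamma$. For real
$\balpha\ll0$ all factors are continuous functions. By \eqref{eq:reg} they satisfy
$(*)$, by continuity also at coinciding points. If $x_i$ is a latest point, the terms
$A$ and $A\cup\{i\}$, $i\notin A$, therefore cancel. So $U_\Gamma^{(\balpha)}$ vanishes
on an open set of real parameters, hence identically, and $U_\Gamma=0$.

Near a general $\bar x$, let $I$ be a latest cluster and insert \eqref{eq:factms}. By
$(*)$, the factors on edges leaving $I$ do not depend on $A\cap I$. The sum over
$A\cap I$ thus produces the factor $U$ of the subgraph on $I$, which we have just shown
to vanish.

$c)$ If $W=0$, the claim holds because $\sigma$ and $u$ near the diagonal are local
geometric quantities, while $\chi$ and the choice of $v$ are irrelevant by
Proposition~\ref{pr:ms}\,c). It remains to compare $H_+$ and $H_++W$ on one spacetime.
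This change adds $W$ to $H_F^{(\alpha)}$ for all $\alpha$. By
Proposition~\ref{pr:ms}\,a), $(\tau_\Gamma)_\ms$ becomes the sum over $S\subset E$ of
$(\tau_{\Gamma\setminus S})_\ms\prod_{e\in S}W_e$, where $W_e$ is the appropriate
derivative of $W$. These are the $W$--contractions between different vertices. Together
with the contractions at a single vertex, which $\beta_W^{\otimes n}$ supplies, they
make up $\beta_W\circ\T_n$ by $e)$.

$g)$ Near the total diagonal we insert \eqref{eq:reg} and pull out the smooth factors.
Then $(\tau_\Gamma)_\ms$ is a finite sum of products of derivatives of $u$, $v$ and $w$
with distributions built from $\sigma$ alone. Only $v$ and $w$ depend on $\lambda$, so
differentiating in $\lambda$ before or after renormalisation gives the same result. At
all other points the claim follows from \eqref{eq:factms} and the continuity of the
product.
\end{proof}

\begin{rem}
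The same estimate gives power counting. In coordinates centred at $p$, the family
$\lambda^2H_F^{(\alpha)}(\lambda x,\lambda y)$ has the form \eqref{eq:line} with
$\sigma$ replaced by $Q(\lambda x,\lambda y)[x-y]$. Its coefficients are
$O(\lambda^{-\epsilon})$ in $C^\infty$ for $|\alpha|<\epsilon/3$, and the bound
\eqref{eq:bound} is uniform in $0<\lambda\le1$. Cauchy's formula on a small polydisc
then shows that the scaling degree of $(\tau_\Gamma)_\ms$ at $(p,\dots,p)$ is at most
$2|E|$ plus the number of derivatives on the lines.
\end{rem}

\section{Summary and outlook}\label{sec:summary}

The consistency of the scheme of \cite{GHP} comes down to the inequality
\eqref{eq:positive} and the algebraic Lemma~\ref{le:forest}. The inequality gives the
meromorphic continuation, the position of the poles and the wave front set, for all
graphs and derivative couplings. The lemma gives the locality of the counterterms and
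carries the identities of the regularised theory over to the renormalised one.

In Proposition~\ref{pr:local} the dimension matters only through the integer $4$ in
\eqref{eq:mellin}, and the coefficients of the lines are arbitrary smooth functions.
We therefore expect the argument to carry over to other dimensions and to fields with
spin.

\appendix

\section{Mass insertions in the sunset graph}

We show that Theorem~\ref{th:main}\,g) cannot be strengthened to the condition of
\cite{HW05}. That condition can be met after further finite renormalisations
\cite{HW05,DHP}, but these change the scheme.

Take Minkowski spacetime with $\mu_0=0$, $M=1$ and
$H_F^{(\alpha)}=\sigma_F^{-1-\alpha}/8\pi^2$. Let $\mu_1$ be a test function equal to
$1$ near the origin. Writing $H_{ij}=H_F(x_i,x_j)$, the first order change of the
Feynman propagator is $K=-i\int H_{13}H_{23}\,\mu_1(x_3)\,dx_3$ plus a smooth function
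$Z$.

The condition of \cite{HW05} equates the $\lambda$--derivative of
$\T_2(\phi^3,\phi^3)$ with the retarded product containing the extra vertex
$-\frac12\mu_1\phi^2$. At $\phi=0$ both sides contain the same multiple of
$Z\,(H_F^2)_\ms$. Changing the Wick ordering adds $O(\lambda)\phi$ to $\phi^3$, which
does not contribute at this order. What remains is the requirement
\begin{equation}\label{eq:ppa}
(H_F^2K)_\ms=-i\int(H_{12}^2H_{13}H_{23})_\ms\,\mu_1(x_3)\,dx_3\,,
\end{equation}
where, by Theorem~\ref{th:main}\,g), $K$ on the left is regularised as a single line.

\begin{propo}
Near the origin, the right hand side of \eqref{eq:ppa} minus the left hand side equals
$-\frac i8(8\pi^2)^{-2}\,\delta(x_1,x_2)$.
\end{propo}

\begin{proof}
Let $K_\alpha$ be $K$ with both propagators regularised. Put $s=1+\alpha$, initially
with $0<\Ree s<\frac12$, and $x_\theta=\theta x_1+(1-\theta)x_2$. With Schwinger
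parameters $a\theta$ and $a(1-\theta)$,
\[
K_\alpha=\frac{-i\gamma(s)^2}{(8\pi^2)^2}\int_0^1d\theta\,[\theta(1-\theta)]^{s-1}
\int_0^\infty da\,a^{2s-1}e^{ia\theta(1-\theta)\sigma(x_1,x_2)}
\int e^{ia\sigma(x_3,x_\theta)}\mu_1(x_3)\,dx_3\,.
\]
By stationary phase, the last integral is $4\pi^2i\,a^{-2}+O(a^{-\infty})$ for
$x_\theta$ near the origin. We apply \eqref{eq:schwinger} with exponent $2s-2$ and
evaluate the beta integral in $\theta$. This gives
\[
16\pi^2K_\alpha=\frac{A(\alpha)-c(\alpha)\,\sigma_F^{-2\alpha}}{2\alpha}\,,\qquad
c(\alpha)=\frac{\Gam(1+2\alpha)\,\Gam(1-\alpha)^2}{\Gam(1+\alpha)^2\,\Gam(2-2\alpha)}
=1+2\alpha+4\alpha^2+O(\alpha^3)\,.
\]
Here $A$ is smooth in $(x_1,x_2)$ and meromorphic for $\Ree\alpha>-1$, with
$A=1+\alpha A_1+O(\alpha^2)$. In particular $16\pi^2K=\log\sigma_F+\frac12A_1-1$.
Stationary phase also gives
\[
G(\beta):=\sigma_F^{-2-\beta}=\frac\varrho\beta+G_0+\beta G_1+O(\beta^2)\,,\qquad
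\varrho=4\pi^2i\,\delta\,.
\]

We omit the common factor $(8\pi^2)^{-2}(16\pi^2)^{-1}$. The left hand side of
\eqref{eq:ppa} is the constant Laurent coefficient of
\[
\frac{G(2\alpha)-G(3\alpha)}\alpha+\big(\tfrac12A_1-1\big)G(2\alpha)\,,
\]
which is $-G_1+(\frac12A_1-1)G_0$.

On the right hand side, \eqref{eq:mellin} shows that only the double edge and the whole
graph produce poles through $\balpha=0$. The operator $R_{\{1,2\}}$ replaces
$G(2\alpha_{12})$ by $-\varrho/2\alpha_{12}$, as one sees for
$\Ree\alpha_{13},\Ree\alpha_{23}\ll0$. Moreover, $\delta\cdot\sigma_F^{-2\alpha}=0$ for
$\Ree\alpha<0$. So the right hand side is the constant Laurent coefficient of
\[
\frac{A(\alpha)}{2\alpha}\Big(G(2\alpha)-\frac\varrho{2\alpha}\Big)
-\frac{c(\alpha)}{2\alpha}\,G(4\alpha)\,,
\]
which is $-G_1+(\frac12A_1-1)G_0-\frac12\varrho$. The difference is $-\frac12\varrho$,
and restoring the common factor gives the claim.
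\end{proof}

\end{document}
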